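\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The second order weak-coupling limit]{A short proof of the second order weak-coupling limit for Bosons and Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a gas of Bosons or Fermions in the weak-coupling regime, starting from a spatially inhomogeneous quasi-free state. Benedetto, Castella, Esposito and Pulvirenti proved that the expansion of the one-particle Wigner function, truncated at the second order in the potential, converges to the corresponding truncation for the Uehling--Uhlenbeck equation. We give a short proof of their theorem, under weaker regularity assumptions. The permutations are summed before any estimate is made, so that no divergent term appears. Direct and exchange interactions are then treated together, and one elementary inequality controls the time integrals.
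\end{abstract}

\maketitle

\section{Introduction}

The kinetic description of a weakly interacting quantum gas goes back to Nordheim \cite{N} and to Uehling and Uhlenbeck \cite{UU}. Their equation (the U-U equation) for the one-particle Wigner function $f(x,v;t)$, $x,v\in\R^3$, is $\partial_tf+v\cdot\nabla_xf=Q(f)$, with
\begin{equation}\label{Q}
Q(f)=\int dv_*\,dv'\,dv_*'\;W\,
\Big\{f'f_*'\big[1+8\pi^3\theta(f+f_*)\big]-ff_*\big[1+8\pi^3\theta(f'+f_*')\big]\Big\}.
\end{equation}
As usual $f,f_*,f',f_*'$ are the values at the point $x$ and at the velocities $v,v_*,v',v_*'$. The sign $\theta$ is $+1$ for Bosons and $-1$ for Fermions, and
\begin{equation}\label{W}
W=\frac1{8\pi^2}\big[\wh\phi(v'-v)+\theta\,\wh\phi(v'-v_*)\big]^2\,
\delta(v+v_*-v'-v_*')\,\delta\Big(\frac{v^2+v_*^2-v'^2-v_*'^2}2\Big),
\end{equation}
where $\phi$ is the pair potential. All Fourier transforms are normalized as $\wh\phi(h)=\int dx\,e^{-ih\cdot x}\phi(x)$.

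The equation is expected to follow from the Schr\"odinger dynamics when the potential is $\sqrt\e\,\phi$, space and time are observed on the scale $\e^{-1}$, and $\e\to0$; see \cite{S} and the review \cite{BCEP2}. For translation invariant states, Hugenholtz \cite{H} gave a formal derivation, and Ho and Landau \cite{HL} justified it up to the second order. Erd\H os, Salmhofer and Yau \cite{ESY} derived the equation formally from the persistence of quasi-freeness, and Lukkarinen and Spohn \cite{LS} analyzed the full Duhamel expansion. Recently Madsen, Nam, Spohn and Tran \cite{MNST} reached the kinetic time scale for the equilibrium time correlations of lattice Fermions in dimension $d\ge4$.

For inhomogeneous states, the agreement up to the second order is a theorem of Benedetto, Castella, Esposito and Pulvirenti \cite{BCEP}, and theirs is the only proof known to us. They expand the initial state over permutations and study the sixteen resulting terms. Six of these contain parts of order $\e^{-1}$, which are removed by Taylor expansions and symmetry arguments. The collision operator is then assembled from the limits of the surviving terms.

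Here we prove the same theorem by summing first. An operator identity splits the sixteen terms into a mean-field part and one collision term, together with its complex conjugate. We then write the direct and the exchange interaction as a single superposition of Weyl operators. In this form the mean-field part is $O(\sqrt\e)$, because each commutator gives a factor $\e$. The collision term is an absolutely convergent integral in which one may set $\e=0$. Both facts rest on the same bound for integrals along straight lines. There are no asymptotic expansions and no oscillatory integral estimates, and no derivative of $\wh\phi$ is needed.

The operator identity is not new. It is the splitting into Hartree--Fock and second Born terms which is standard in quantum kinetic theory \cite{B,BSS}, and a second quantized version appears in \cite{ESY}. The formulae for Weyl operators are classical \cite{F}, and the bound on lines is a Gagliardo type trace inequality. From \cite{BCEP} we take the Fourier formulation and the rescaling of the time and of the momentum transfer in the collision term. Our contribution is to combine these tools into a short proof, which uses no result of \cite{BCEP}.

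Section 2 describes the particle system and Section 3 states the theorem. The proof occupies Sections 4--6.

\section{The particle system}

We use the grand canonical formalism, with $\hbar$ and the mass equal to one. Let $H_0=-\frac12\sum_k\Delta_{x_k}$, and let $V_{k\ell}$ be the multiplication by $\phi(x_k-x_\ell)$. In microscopic variables the reduced density matrices satisfy
\begin{equation}\label{BBGKY}
i\partial_t\rho_j=[H_0,\rho_j]+\sqrt\e\sum_{k<\ell\le j}[V_{k\ell},\rho_j]
+\sqrt\e\sum_{k\le j}\Tr_{j+1}[V_{k,j+1},\rho_{j+1}].
\end{equation}
The rescaled Wigner function $f_j$ of an operator $\rho_j$ is defined by
\begin{equation}\label{wigner}
\rho_j(\mathbf x;\mathbf y)=\int d\mathbf v\;e^{i(\mathbf x-\mathbf y)\cdot\mathbf v}
f_j\Big(\e\,\frac{\mathbf x+\mathbf y}2,\mathbf v\Big),\qquad \mathbf x,\mathbf y\in\R^{3j}.
\end{equation}
In macroscopic time, \eqref{BBGKY} becomes
\begin{equation}\label{hier}
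\Big(\partial_t+\sum_{k\le j}v_k\cdot\nabla_{x_k}\Big)f_j^\e
=\e^{-1/2}\,T_j^\e f_j^\e+\e^{-7/2}\,C_{j+1}^\e f_{j+1}^\e,
\end{equation}
where $T_j^\e=\sum_{k<\ell\le j}T^\e_{k\ell}$, $C_{j+1}^\e=\sum_{k\le j}\int dx_{j+1}dv_{j+1}\,T^\e_{k,j+1}$, and
\[
T^\e_{k\ell}f=-i\sum_{\sigma=\pm1}\sigma\int\frac{dh}{(2\pi)^3}\,\wh\phi(h)\,e^{ih\cdot(x_k-x_\ell)/\e}
f\Big(\dots,v_k-\sigma\frac h2,\dots,v_\ell+\sigma\frac h2,\dots\Big).
\]
We identify an operator with its rescaled Wigner function. Then $T^\e_{k\ell}$, $C^\e_{j+1}$ and the free flow $S(t)f(\mathbf x,\mathbf v)=f(\mathbf x-t\mathbf v,\mathbf v)$ act as
\begin{equation}\label{dict}
T^\e_{k\ell}\rho=-i[V_{k\ell},\rho],\quad
\e^{-3}C^\e_{j+1}\rho=-i\sum_{k\le j}\Tr_{j+1}[V_{k,j+1},\rho],\quad
S(t)\rho=e^{-itH_0/\e}\rho\,e^{itH_0/\e}.
\end{equation}

The statistics is contained in the initial datum. We fix a probability density $f_0(x,v)$, independent of $\e$, and call $\gamma^0$ the corresponding operator. The initial state is quasi-free:
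\begin{equation}\label{qf}
f_j^0=\sum_{\pi}\theta^{s(\pi)}P_\pi\,(\gamma^0)^{\otimes j}.
\end{equation}
The sum is over the permutations of $j$ objects, $s(\pi)$ is the parity, and $P_\pi$ permutes the particles.

We shall use the Weyl operators $E(h,y)\psi(x)=e^{ih\cdot(x+y/2)}\psi(x+y)$ on $L_2(\R^3)$. For $z=(\xi,\eta)$ and $w=(k,y)$ in $\R^6$, put
\[
z^\e=(\e\xi,\eta),\qquad z_t=(\xi,\eta+t\xi),\qquad z\wedge w=\xi\cdot y-\eta\cdot k,\qquad \jb z=(1+|z|^2)^{1/2}.
\]
The definition gives
\begin{equation}\label{weyl}
E(z)E(w)=e^{-\frac i2z\wedge w}E(z+w).
\end{equation}
If $A$ has a Schwartz kernel and $\wh A$ is the Fourier transform of its rescaled Wigner function, then \eqref{wigner} gives
\begin{equation}\label{char}
\wh A(z)=\e^3\Tr\big(E(-z^\e)A\big),\qquad
A=\int\frac{dz}{(2\pi)^3}\,\wh A(z)E(z^\e),\qquad
\wh{S(t)A}(z)=\wh A(z_t).
\end{equation}

\section{The main result}

Write $f_\tau=S(\tau)f_0$. The expansions of the U-U equation and of the hierarchy \eqref{hier}, truncated at the second order in $\phi$, are
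\begin{equation}\label{g}
g(t)=S(t)f_0+\int_0^tdt_1\,S(t-t_1)\,Q(f_{t_1})
\end{equation}
and
\begin{equation}\label{ge}
\begin{split}
g^\e(t)={}&S(t)f_0+\e^{-7/2}\int_0^tdt_1\,S(t-t_1)C_2^\e S(t_1)f_2^0\\
&+\e^{-4}\int_0^tdt_1\int_0^{t_1}dt_2\,S(t-t_1)C_2^\e S(t_1-t_2)
\Big[T_2^\e S(t_2)f_2^0+\e^{-3}C_3^\e S(t_2)f_3^0\Big].
\end{split}
\end{equation}
These are the functions $g$ and $g^\e$ of \cite{BCEP}, where $Q(f)$ is written as $Q_{1,2}f^{\otimes2}+Q_{1,3}f^{\otimes3}$.

\medskip
\noindent\underline{Assumptions}: The potential $\phi$ is real and even, and $\phi,\wh\phi\in L_1(\R^3)$. The probability density $f_0$ satisfies
\begin{equation}\label{ass}
\jb{(\xi,\eta)}^2\,D_\eta^j\wh f_0(\xi,\eta)\in L_1(\R^6),\qquad j=0,1,2.
\end{equation}
In particular $\phi$, $\wh\phi$, $f_0$, $\wh f_0$ are bounded and continuous.

These conditions follow from those of \cite{BCEP}. There $\wh\phi$, $\wh f_0$ and their derivatives up to the second order, in $\xi$ as well as in $\eta$, are integrable against a weight of large degree $\alpha$. The integrability of $\phi$ is implicit in that paper, which defines $\wh\phi$ as an integral and uses $\|\wh\phi\|_{L_\infty}$.

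\begin{theorem}
Let $\theta=\pm1$ and let the assumptions hold. For every $t>0$ we have $g(t)\in L_1(\R^6)$, and
\[
\lim_{\e\to0}\wh g^\e(\xi,\eta,t)=\wh g(\xi,\eta,t)\qquad\text{for every }(\xi,\eta)\in\R^6 .
\]
\end{theorem}

\noindent\underline{Remark}: As in \cite{BCEP}, formula \eqref{ge} is read in Fourier variables. There $S$, $T^\e$ and $C^\e$ are bounded operators on the bounded continuous functions, because $\wh\phi\in L_1$ and integrating out a particle means setting its Fourier variables to zero. The functions $\wh f_j^0$ belong to this space. Indeed each cycle of $\pi$ in \eqref{qf} contributes either a value of $\wh f_0$, or the trace of a product of Weyl operators with at least two copies of $\gamma^0$. The Hilbert--Schmidt norm of $\gamma^0$ is a multiple of $\|\wh f_0\|_{L_2}$. Thus, for fixed $\e$, $\wh g^\e(z,t)$ is well defined and depends continuously on $\wh f_0$ in the norm of $L_1\cap L_\infty$.

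\medskip
We now prove the inequality on which the estimates rest. If $G\in W^{2,1}(\R^3)$ is continuous, then
\[
\int_\R ds\,|G(y+sb)|\le|b|^{-1}\|D^2G\|_{L_1},\qquad y\in\R^3,\ b\ne0 .
\]
For $G\in C_c^\infty$, take the third axis along $b$ and integrate the bound $|G|\le\int dy_1dy_2\,|\partial_1\partial_2G|$ along that axis. The general case follows by cutting off, mollifying and using Fatou's lemma. We apply this to $G(y)=\jb{(k,y)}\wh f_0(k,y)$. By \eqref{ass} there is a function $M\in L_1(\R^3)$ such that, for almost every $k$ and all $y$ and $b\neq0$,
\begin{equation}\label{line}
\int_\R ds\;\jb{(k,y+sb)}\,|\wh f_0(k,y+sb)|\le\frac{M(k)}{|b|}.
\end{equation}
Since $\wh f_\tau(k,y)=\wh f_0(k,y+\tau k)$, the same bound, without the weight, holds for every $\wh f_\tau$.

In Section 4 we split $g^\e$ exactly into a mean-field part and a collision term. Section 5 shows that the first vanishes, and Section 6 that the second converges to the collision term of \eqref{g}. From now on $t$ is fixed, $\e\le1$, and $C$ denotes constants depending only on $t$, $\phi$ and $f_0$.

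\section{Two- and three-particle terms: summing the permutations}

We first suppose that $f_0$ is real with $\wh f_0\in C_c^\infty$, so that the traces below are legitimate. This restriction is removed at the end of the section.

Let $\gamma$ be the operator corresponding to $f_\tau$, and let $\gamma_k$ be its copy acting on particle $k$. Let $P_{k\ell}$ be the transpositions, $P=P_{12}$ and $V=V_{12}$. The free flow commutes with permutations, so that
\[
S(\tau)f_2^0=(1+\theta P)\gamma_1\gamma_2,\qquad
S(\tau)f_3^0=(1+\theta P)(1+\theta P_{13}+\theta P_{23})\gamma_1\gamma_2\gamma_3 .
\]
Define
\[
U=V(1+\theta P),\qquad \M(A,A')=-i\Tr_2[U,A\otimes A'],\qquad B=1+\theta\gamma_1+\theta\gamma_2 .
\]
Since $P$ commutes with $V$, we have
\begin{equation}\label{C2}
\e^{-3}C_2^\e\big((1+\theta P)X\big)=-i\Tr_2[U,X]\qquad\text{whenever }PX=XP .
\end{equation}
We claim that, with $m=\M(\gamma,\gamma)$,
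\begin{equation}\label{born}
T_2^\e S(\tau)f_2^0+\e^{-3}C_3^\e S(\tau)f_3^0
=(1+\theta P)\Big\{m\otimes\gamma+\gamma\otimes m-i\big(BV\gamma_1\gamma_2-\gamma_1\gamma_2VB\big)\Big\}.
\end{equation}
Indeed $1+\theta P$ commutes with $V$, with $V_{13}+V_{23}$ and with $\Tr_3$, so it factors out of the left side. Next,
\begin{align*}
-i\Tr_3\big[V_{13},(1+\theta P_{13})\gamma_1\gamma_2\gamma_3\big]&=m\otimes\gamma,\\
\Tr_3\big[V_{13},P_{23}\gamma_1\gamma_2\gamma_3\big]&=\gamma_2V\gamma_1\gamma_2-\gamma_1\gamma_2V\gamma_2 .
\end{align*}
The first line is \eqref{C2} for the particles $1$ and $3$. In the second, both sides have the kernel
\[
\int dx_3\,\big[\phi(x_1-x_3)-\phi(y_1-x_3)\big]\,\gamma(x_1;y_1)\gamma(x_2;x_3)\gamma(x_3;y_2).
\]
The contribution of $V_{23}$ is obtained by exchanging $1$ and $2$. Adding $-i[V,\gamma_1\gamma_2]$, which comes from $T_2^\e$, we get \eqref{born}.

We insert \eqref{born}, with $\tau=t_2$, into \eqref{ge}. The expression in braces commutes with $P$, so \eqref{C2} applies again. Set
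\[
\M_\tau(A,A')=S(-\tau)\M\big(S(\tau)A,S(\tau)A'\big),\qquad m_\tau=\M_\tau(f_0,f_0).
\]
The first order term and the terms containing $m$ add up to $S(t)R^\e$, where
\begin{equation}\label{R}
R^\e=\e^{-1/2}\int_0^tdt_1\,m_{t_1}
+\e^{-1}\int_0^tdt_1\int_0^{t_1}dt_2\,\big[\M_{t_1}(m_{t_2},f_0)+\M_{t_1}(f_0,m_{t_2})\big].
\end{equation}
In the remaining terms we put $s=(t_1-t_2)/\e$. The flow $S(t_1-t_2)$ carries $f_{t_2}$ into $f_{t_1}$, and $V$ into $V_s=e^{-isH_0}Ve^{isH_0}$. Hence these terms equal
\[
-\int_0^tdt_1\,S(t-t_1)\int_0^{t_1/\e}ds\,\Tr_2\big[U,\,BV_s\gamma_1\gamma_2-\gamma_1\gamma_2V_sB\big],
\]
where from now on $\gamma$ and $B$ refer to $f=f_{t_1}$. The operators $BV_s\gamma_1\gamma_2$ and $\gamma_1\gamma_2V_sB$ are adjoint to each other. By \eqref{char} and the cyclicity of the trace,
\begin{equation}\label{split}
\wh g^\e(z,t)=\wh f_0(z_t)+\wh R^\e(z_t)+\int_0^tdt_1\,K^\e(t_1,z_{t-t_1}),
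\end{equation}
with
\begin{equation}\label{K}
\begin{split}
K^\e(t_1,z)&=\int_0^{t_1/\e}ds\,\Big[I^\e(s,z)+\overline{I^\e(s,-z)}\Big],\\
I^\e(s,z)&=\e^3\Tr\Big(\big[U,E(-z^\e)\otimes1\big]\,BV_s\gamma_1\gamma_2\Big).
\end{split}
\end{equation}

We now express $\M$ and $I^\e$ in Fourier variables. Write $\E(w)=E(w)\otimes E(-w)$. Then
\begin{equation}\label{U}
U=\int dh\int\mu_h(dy)\,\E(h,y),\qquad
\mu_h(dy)=(2\pi)^{-3}\big[\wh\phi(h)\delta(y)+\theta\phi(y)\big]dy,
\end{equation}
in the sense that the two sides have the same trace against any $A\otimes A'$ with Schwartz kernels. For $V$ this is Fourier inversion. For $VP$, note that $\Tr(E(h,y)A)=\int dx\,e^{ih\cdot x}A(x+\frac y2;x-\frac y2)$. By Plancherel's identity in $h$, the second part of $\mu_h$ contributes
\[
\theta\int dx\,dy\;\phi(y)\,A\Big(x+\frac y2;x-\frac y2\Big)A'\Big(x-\frac y2;x+\frac y2\Big)
=\theta\Tr\big(VP\,A\otimes A'\big).
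\]
Using \eqref{U} with $h=\e k$, together with \eqref{weyl} and \eqref{char}, we obtain
\begin{equation}\label{M}
\wh{\M(A,A')}(z)=2\int dk\int\mu_{\e k}(dy)\,\sin\Big(\frac\e2\,z\wedge w\Big)\,\wh A(z-w)\,\wh{A'}(w),
\qquad w=(k,y).
\end{equation}

The other factors in $I^\e$ are also superpositions of Weyl operators:
\[
V_s=\int\frac{dh}{(2\pi)^3}\,\wh\phi(h)\,\E(h,-sh),\qquad
B=\int\beta(da,da_*)\,E(a^\e)\otimes E(a_*^\e).
\]
Here $a=(\kappa,u)$ and $a_*=(\kappa_*,u_*)$ belong to $\R^6$, and $\beta$ is the finite measure
\[
\beta(da,da_*)=\Big\{\delta(a)\delta(a_*)+\frac{\theta}{(2\pi)^3}\big[\wh f(a)\delta(a_*)+\delta(a)\wh f(a_*)\big]\Big\}\,da\,da_* .
\]
Write the momentum transfer in $U$ as $\e k-h$, and put $w=(k,y-sh)$. By \eqref{weyl},
\begin{multline}\label{Phi}
\big[\E(\e k-h,y),E(-z^\e)\otimes1\big]\,\big(E(a^\e)\otimes E(a_*^\e)\big)\,\E(h,-sh)\\
=\Phi^\e\,E\big((w+a-z)^\e\big)\otimes E\big((a_*-w)^\e\big).
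\end{multline}
The scalar $\Phi^\e$ is a difference of two numbers of modulus one, and it is continuous in $\e\in[0,1]$. Only its value at $\e=0$ will be needed, and for this \eqref{weyl} gives
\begin{equation}\label{Phi0}
\Phi^0=e^{ih\cdot(y-sh+u-u_*)}\big(e^{-ih\cdot\eta}-1\big).
\end{equation}
The trace of \eqref{Phi} against $\gamma_1\gamma_2$ is computed by \eqref{char}, and carries a factor $\e^{-6}$. This cancels the $\e^3$ in \eqref{K} and the $\e^3$ from the change of variable. Therefore
\begin{equation}\label{I}
I^\e(s,z)=\int\beta(da,da_*)\int\frac{dh}{(2\pi)^3}\,\wh\phi(h)\int dk\int\mu_{\e k-h}(dy)\;
\Phi^\e\,\wh f(z-w-a)\,\wh f(w-a_*).
\end{equation}

It remains to remove the restriction on $f_0$. For any $G$ and $h$,
\[
\int dk\int|\mu_{\e k-h}|(dy)\,|G(k,y)|\le C\big(\e^{-3}\|G\|_{L_\infty}+\|G\|_{L_1}\big).
\]
So, for fixed $\e$, the integrals \eqref{M} and \eqref{I} converge absolutely, and the right side of \eqref{split} depends continuously on $\wh f_0$ in the norm of $L_1\cap L_\infty$. The same is true of the left side, by the Remark in Section 3. Our $\wh f_0$ is integrable, continuous and vanishes at infinity. It is therefore a limit in this norm of $C_c^\infty$ transforms of real functions. Hence \eqref{split} holds under our assumptions, with $\M$ and $I^\e$ given by \eqref{M} and \eqref{I}.

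\section{The mean-field terms}

In \eqref{M} we bound the sine by its argument, and $\phi$, $\wh\phi$ by their suprema. The map $z\mapsto z_\tau$ preserves $\wedge$ and the Lebesgue measure, and $z\wedge w=(z-w)\wedge w$. Thus
\begin{equation}\label{Mb}
\big|\wh{\M_\tau(A,A')}(z)\big|\le C\e\int\lambda_\tau(dw)\,\min(|z|,|z-w|)\,|\wh A(z-w)|\,|\wh{A'}(w)|,
\end{equation}
where $\lambda_\tau(dw)=|w|\,[\delta(y-\tau k)+1]\,dk\,dy$. Let $\lambda=\int_0^td\tau\,\lambda_\tau$ and $F=|\wh f_0|$. Then
\begin{equation}\label{lambda}
\int\lambda(dw)\,\jb{w-a}\,F(w-a)\le C\jb a,\qquad a\in\R^6 .
\end{equation}
For the absolutely continuous part of $\lambda_\tau$ this follows from $|w|\le\jb{w-a}\jb a$ and \eqref{ass}. On the singular part we have $w=(k,\tau k)$ and $|w|\le\jb t|k|$. The integral over $\tau$ is then bounded by \eqref{line} with $b=k$, and the contribution is at most $\jb t\|M\|_{L_1}$.

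Put $N(z)=\int_0^td\tau\,|\wh m_\tau(z)|$. Since $F$ is bounded, \eqref{Mb} and \eqref{lambda} give
\[
N(z)\le C\e|z|
\]
and
\[
\int\lambda(dz)\,N(z)\le C\e\int\lambda(dw)\,F(w)\int\lambda(dz)\,|z-w|F(z-w)
\le C\e\int\lambda(dw)\,\jb wF(w)\le C\e .
\]
We apply \eqref{Mb} once more in \eqref{R}, and extend the $t_2$ integral to $[0,t]$. This yields
\begin{equation}\label{Rb}
|\wh R^\e(z)|\le\e^{-1/2}N(z)+C|z|\int\lambda(dw)\,\big[N(z-w)F(w)+F(z-w)N(w)\big]\le C\sqrt\e\,\jb z^2 .
\end{equation}
So the mean-field terms vanish in the limit.

\section{The collision term}

The measures $|\mu_h|$ are all bounded by the finite measure $\bar\mu(dy)=C[\delta(y)+|\phi(y)|]dy$. In \eqref{I} we bound $|\Phi^\e|$ by $2$, and $|\wh f(z-w-a)|$ by $\|\wh f_0\|_{L_\infty}$. The resulting majorant does not depend on $\e$. It is integrable in all the variables, including $s$, because \eqref{line} with $b=-h$ gives
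\begin{multline}\label{dom}
\int|\beta|(da,da_*)\int dh\,|\wh\phi(h)|\int\bar\mu(dy)\int dk\int_\R ds\,
\big|\wh f(k-\kappa_*,y-sh-u_*)\big|\\
\le C\,\|M\|_{L_1}\int dh\,\frac{|\wh\phi(h)|}{|h|}\le C .
\end{multline}
Let $I^0$ be the integral \eqref{I} at $\e=0$. Since $\wh\phi$ is continuous, dominated convergence gives
\begin{equation}\label{lim}
|K^\e(t_1,z)|\le C,\qquad
\lim_{\e\to0}K^\e(t_1,z)=\int_0^\infty ds\,\Big[I^0(s,z)+\overline{I^0(s,-z)}\Big]
\end{equation}
for $0<t_1\le t$. Moreover $I^0(\cdot,z)\in L_1(\R)$.

To identify this limit we return to the variables $(x,v)$. The spatial density $n_\tau=\int dv\,f_\tau$ has Fourier transform $\wh f_0(k,\tau k)$. Using the boundedness of $\wh f_0$, and \eqref{line} for $|k|>1$, we get
\begin{equation}\label{n}
\int_0^td\tau\,\|n_\tau\|_{L_2}^2\le C+C\|M\|_{L_1}<\infty .
\end{equation}
Fix $t_1$ such that $n_{t_1}\in L_2$. Then $ff_*$ is integrable in $(x,v,v_*)$. Set
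\[
v'=v+h,\qquad v_*'=v_*-h,\qquad
\Omega=h\cdot(v'-v_*)=\tfrac12\big(v'^2+v_*'^2-v^2-v_*^2\big).
\]
By \eqref{Phi0} and Plancherel's identity in $k$,
\begin{multline*}
\int\frac{dk}{(2\pi)^3}\,\Phi^0\,\wh f(z-w-a)\,\wh f(w-a_*)\\
=\int dx\,dv\,dv_*\;ff_*\;e^{-is\Omega}\,e^{iy\cdot(v'-v_*)}\,e^{ia\cdot(x,v')+ia_*\cdot(x,v_*')}\,
e^{-i\xi\cdot x}\big(e^{-i\eta\cdot v'}-e^{-i\eta\cdot v}\big).
\end{multline*}
Write $\varphi=\wh\phi(v'-v)$ and $\varphi_*=\wh\phi(v'-v_*)$. The integral against $\mu_{-h}$ produces the amplitude $(2\pi)^{-3}(\varphi+\theta\varphi_*)$, and the integral against $\beta$ produces the statistical factor $1+8\pi^3\theta(f'+f_*')$. Hence
\begin{equation}\label{I0}
\begin{split}
I^0(s,z)&=\frac1{(2\pi)^3}\int dx\,dv\,dv_*\,dh\;e^{-is\Omega}\,\Psi,\\
\Psi&=\varphi(\varphi+\theta\varphi_*)\,ff_*\big[1+8\pi^3\theta(f'+f_*')\big]\,
e^{-i\xi\cdot x}\big(e^{-i\eta\cdot v'}-e^{-i\eta\cdot v}\big).
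\end{split}
\end{equation}
In particular $\overline{I^0(s,-z)}=I^0(-s,z)$, and the limit in \eqref{lim} equals $\int_\R ds\,I^0(s,z)$.

We now perform the integral over $s$. With $c=(v_*-v)/2$ we have $\Omega=|h-c|^2-|c|^2$. In polar coordinates around $c$, \eqref{I0} says that $(2\pi)^3I^0(\cdot,z)$ is the Fourier transform of the integrable function
\[
\Gamma(\omega)=\int dx\,dv\,dv_*\,dh\;\delta(\Omega-\omega)\,\Psi
=\int dx\,dv\,dv_*\;\frac r2\int_{S^2}d\sigma\;\Psi\big|_{h=c+r\sigma},
\qquad r=(|c|^2+\omega)_+^{1/2}.
\]
For every center $q\in\R^3$ and every $r\ge0$,
\begin{equation}\label{sphere}
\frac r2\int_{S^2}d\sigma\,\wh\phi(q+r\sigma)^2
=2\pi\int dy\,(\phi*\phi)(y)\,e^{-iq\cdot y}\,\frac{\sin(r|y|)}{|y|}\le C,
\end{equation}
because $\phi*\phi\in L_1\cap L_\infty$. Now $|\Psi|\le C(\varphi^2+\varphi_*^2)ff_*$. So the integral over the sphere in $\Gamma$, with its factor $r/2$, is bounded by $Cff_*$, and it is continuous in $\omega$. Therefore $\Gamma$ is continuous. Its Fourier transform is integrable, and the inversion formula gives
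\[
\int_\R ds\,I^0(s,z)=\frac{\Gamma(0)}{4\pi^2}.
\]

Finally we symmetrize $\Gamma(0)$. Each of the exchanges $v\leftrightarrow v_*$ and $v'\leftrightarrow v_*'$ preserves the conservation laws and the product $ff_*[1+8\pi^3\theta(f'+f_*')]$, and swaps $\varphi$ with $\varphi_*$. We use the first in the term containing $e^{-i\eta\cdot v'}$, and the second in the term containing $e^{-i\eta\cdot v}$. In both, $\varphi(\varphi+\theta\varphi_*)$ may then be replaced by $\frac12(\varphi+\theta\varphi_*)^2$, which gives the kernel \eqref{W}. Exchanging primed and unprimed velocities in the first term, we arrive at
\begin{equation}\label{id}
\int_\R ds\,I^0(s,z)=\wh{Q(f)}(z).
\end{equation}
By \eqref{sphere}, all these integrals converge absolutely and $\|Q(f_{t_1})\|_{L_1}\le C\|n_{t_1}\|^2_{L_2}$. In view of \eqref{n}, we have $g(t)\in L_1$, and \eqref{id} holds for almost every $t_1$.

By \eqref{Rb}, \eqref{lim}, \eqref{id} and bounded convergence in $t_1$, formula \eqref{split} gives
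\[
\lim_{\e\to0}\wh g^\e(z,t)=\wh f_0(z_t)+\int_0^tdt_1\,\wh{Q(f_{t_1})}(z_{t-t_1})=\wh g(z,t).
\]
The theorem is proved. \qed

\section{Concluding remarks}

The contributions of order $\e^{-1}$ met in \cite{BCEP} are pieces of the double integral in \eqref{R}. They arise when the commutators with the mean field are broken into separate terms. Kept whole, the two commutators give a factor $\e^2$, and that integral is $O(\e)$.

We have taken $f_0$ to be a probability density, as in \cite{BCEP}. Its sign was used only to prove \eqref{id} and the integrability of $g$. It can be dropped under the regularity assumed in \cite{BCEP}, with $\alpha\ge10$. Indeed the proof of \eqref{id} applies to every real Schwartz function $f$, with $n=\int dv\,|f|$. Such functions are dense for the norm
\[
\|f\|=\|f\|_{L_1}+\sum_{j\le2}\|\jb z^{10}D_\eta^j\wh f\|_{L_1},
\]
and the left side of \eqref{id} is continuous in this norm by the estimate \eqref{dom}. For the right side, integration along rays gives $r^2\int_{S^2}d\sigma\,|\wh\phi(q+r\sigma)|\le\|\nabla\wh\phi\|_{L_1}$. Hence $\int dv'dv_*'\,W\le C\jb{v-v_*}^{-1}$, which belongs to $L_4(\R^3)$, and
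\[
\|Q(f)\|_{L_1}\le C(1+\|f\|_{L_\infty})\,\|f\|_{L_1}\sup_x\|f(x,\cdot)\|_{L_{4/3}},
\]
with the same bounds for the associated multilinear forms. Taking the Fourier transform in $x$, interpolating between $L_1$ and $L_\infty$ in $v$, and using H\"older's inequality in $\xi$, we find
\[
\sup_x\|f(x,\cdot)\|_{L_{4/3}}\le C\|f\|_{L_1}^{3/4}\int d\xi\,\|\wh f(\xi,\cdot)\|_{L_1}^{1/4}\le C\|f\|.
\]
Thus \eqref{id} extends by continuity to $f=f_{t_1}$, whose norm is bounded on $[0,t]$.

Like the original theorem, the result concerns only the truncated expansions. It gives no control of the higher orders, and so it is not a derivation of the U-U equation from the full dynamics.

\end{document}
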